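\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ne}{\mathcal{N}}

\begin{document}

\title[Two solutions of the Brezis--Nirenberg problem]{Local minimizers over the Nehari manifold and two positive solutions of the Brezis--Nirenberg problem on general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brezis and Nirenberg predicted, and Atkinson and Peletier proved, that $-\Delta u=\lambda u^{q-1}+u^5$ with $2<q<4$ has two positive solutions in a ball of $\R^3$ when $\lambda$ is large. We prove this in every smooth bounded domain, and for the $p$-Laplacian in all the critical dimensions $p<N<p^2$. The two solutions exist on an interval $(\lambda^*-\varepsilon,\infty)$, where $\lambda^*$ is the extremal value of a nonlinear Rayleigh quotient, below which the energy has no global minimizer over the Nehari manifold. For slightly subcritical exponents we obtain three positive solutions.
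\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is about the Dirichlet problem
\begin{equation}\label{P}\tag{$P_\lambda$}
\left\{
\begin{aligned}
-\Delta_p u&=\lambda|u|^{q-2}u+|u|^{p^*-2}u &&\mbox{in }\Omega,\\
u&\in W_0^{1,p}(\Omega),
\end{aligned}
\right.
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain, $\lambda>0$, $p^*=Np/(N-p)$ and
\begin{equation}\label{range}
1<p<N,\qquad p<q<p^*-\frac{p}{p-1}.
\end{equation}
Such exponents $q$ exist exactly in the so-called critical dimensions $N<p^2$. For $p=2$, condition \eqref{range} means $N=3$ and $2<q<4$.

We write $W=W_0^{1,p}(\Omega)$ and $\|u\|^p=\int|\nabla u|^p$, and $\|u\|_s$ is the norm of $L^s(\Omega)$. Solutions of \eqref{P} are understood as critical points of
$$
\Phi_\lambda(u)=\frac1p\|u\|^p-\frac{\lambda}{q}\|u\|_q^q-\frac{1}{p^*}\|u\|_{p^*}^{p^*},\qquad u\in W.
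$$
The nonzero ones lie on the Nehari manifold
$$
\Ne_\lambda=\{u\in W\setminus\{0\}:\ D\Phi_\lambda(u)u=0\}.
$$
Let $S$ be the best constant in the inequality $S\|u\|_{p^*}^p\le\|u\|^p$, and put $c_\infty=S^{N/p}/N$. The relevant extremal value is
\begin{equation}\label{extremal}
\lambda^*=\inf_{v\in W\setminus\{0\}}\lambda(v),\qquad
\lambda(v)=\sup_{t>0}\frac{\frac1p\|tv\|^p-\frac1{p^*}\|tv\|_{p^*}^{p^*}-c_\infty}{\frac1q\|tv\|_q^q}.
\end{equation}
We shall also meet the Lane--Emden problem
\begin{equation}\label{LE}
-\Delta_p z=|z|^{q-2}z,\qquad z\in W.
\end{equation}

We prove two theorems.

\begin{thm}\label{THM}
Assume \eqref{range}. Then $0<\lambda^*<\infty$, and there is $\varepsilon\in(0,\lambda^*)$ such that \eqref{P} has two positive solutions $u_\lambda,w_\lambda$ for every $\lambda>\lambda^*-\varepsilon$. They have the following properties.
\begin{description}
\item[(i)] $u_\lambda$ is a local minimizer of $\Phi_\lambda$ over $\Ne_\lambda$. It is a global minimizer if $\lambda\ge\lambda^*$, whereas no global minimizer exists for $0<\lambda<\lambda^*$.
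\item[(ii)] $\max\{c_\infty,\Phi_\lambda(u_\lambda)\}<\Phi_\lambda(w_\lambda)<c_\infty+\min\{c_\infty,\Phi_\lambda(u_\lambda)\}$.
\item[(iii)] If $\lambda_n\to\infty$, then $\Phi_{\lambda_n}(w_{\lambda_n})\to c_\infty$, and a subsequence of $\lambda_n^{1/(q-p)}u_{\lambda_n}$ converges in $W$ to a positive least energy solution of \eqref{LE}.
\end{description}
\end{thm}

\begin{thm}\label{THM2}
Assume \eqref{range} and let $\lambda>\lambda^*-\varepsilon$. There is $\gamma_0\in(q,p^*)$ such that, for every $\gamma\in(\gamma_0,p^*)$, the problem
\begin{equation}\label{sub}
-\Delta_p u=\lambda|u|^{q-2}u+|u|^{\gamma-2}u,\qquad u\in W,
\end{equation}
has at least three positive solutions.
\end{thm}

For $p=2$ and $N=3$, problem \eqref{P} goes back to Brezis--Nirenberg \cite[Section 2]{BN}. They found one positive solution for large $\lambda$, and showed that there is none for small $\lambda$ if $\Omega$ is strictly star-shaped. They also reported computations in the ball which indicated, for $2<q<4$, a threshold above which there are \emph{two} positive solutions. Atkinson--Peletier \cite{AP} confirmed the existence of two solutions in the ball for large $\lambda$, by an analysis of the radial equation. For the $p$-Laplacian, Garc\'ia Azorero--Peral \cite{GAP} obtained one solution for large $\lambda$. They obtained one for every $\lambda>0$ when $q>\max\{p,p^*-p/(p-1)\}$, and in that range $\lambda^*=0$.

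The later results on multiplicity that we know of concern neighbouring problems. On general domains of $\R^3$, Chen--Guerra \cite{CG} treated \eqref{sub} with $p=2$ and $\gamma$ slightly below $6$ by a Lyapunov--Schmidt reduction. For suitable parameters they found two positive solutions, and three if $3\le q<4$. For $-\Delta u+u=\lambda u^{q-1}+u^5$ in the whole of $\R^3$, Wei--Wu \cite{WW} found two radial solutions for large $\lambda$, as suggested by the numerics of D\'avila--del Pino--Guerra \cite{DPG}. They also showed that ground states exist exactly on a closed half-line of parameters. As far as we know, it has remained open whether the second solution of Brezis and Nirenberg exists on an arbitrary domain. The variational difficulty is that its energy lies above the level $c_\infty$ at which compactness is first lost.

Our approach comes from Silva--Macedo \cite{SM} (see also Il'yasov--Silva \cite{IS}, and Cacau--Khatib \cite{CK} for a recent argument in the same spirit). They study a subcritical concave-convex problem in which a nonlinear Rayleigh quotient, in the sense of Il'yasov \cite{Il}, identifies the parameter where minimization over the Nehari manifold breaks down. They show that, at this parameter, the minimizers keep a positive distance from the set that causes the breakdown. Minimization away from that set then continues to work beyond the extremal value.

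Our aim is to carry this scheme over to \eqref{P}. Here the fibering maps never degenerate, and the set to be avoided lies at infinity: it consists of concentrating Aubin--Talenti functions. We separate it from the minimizers by a Sobolev inequality with remainder, of the type found by Brezis--Lieb \cite{BL}. This gives $u_\lambda$ on both sides of $\lambda^*$. The separation turns out to hold for \emph{every} $\lambda$, so the concentrating functions act as a second local minimum, and $w_\lambda$ is a mountain pass between the two. To keep its level in a range where compactness holds we use the interaction of a solution with a bubble, as in Cerami--Solimini--Struwe \cite{CSS} and Tarantello \cite{Ta}. We do not prove that there are exactly two solutions, nor that the parameters admitting a positive solution form a half-line.

Section 2 contains the preliminary estimates and the compactness result. The ranges $\lambda\ge\lambda^*$ and $\lambda<\lambda^*$ are treated in Sections 3 and 4, and the limit $\lambda\to\infty$ in Section 5. The theorems are proved in Section 6. The Appendix supplies an abstract minimax statement and a list of notation.

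The letters $c,C$ stand for positive constants whose values may differ between occurrences. Condition \eqref{range} is assumed throughout.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Technical Results}

We begin with the fibering maps $t\mapsto\Phi_\lambda(tv)$. For $v\in W\setminus\{0\}$ define the $0$-homogeneous quantities
\begin{equation}\label{AG}
A(v)=\frac{\|v\|^p}{\|v\|_{p^*}^p}\ge S,\qquad
G(v)=\frac{\|v\|_q^q}{\|v\|_{p^*}^q}\le G_0:=|\Omega|^{1-q/p^*}.
\end{equation}
Small values of $G$ signal concentration. For $a>0$ and $b\ge0$ let
\begin{equation}\label{j}
j(a,b)=\max_{t>0}\Big(\frac ap t^p-\frac bq t^q-\frac1{p^*}t^{p^*}\Big).
\end{equation}
The only critical point of the function in brackets is the root $\tau=\tau(a,b)$ of $b\tau^{q-p}+\tau^{p^*-p}=a$. By the implicit function theorem, $\tau$ and $j$ are of class $C^1$, and
$$
\partial_aj=\frac{\tau^p}{p}>0,\qquad \partial_bj=-\frac{\tau^q}{q}<0,\qquad j(a,0)=\frac{a^{N/p}}{N}.
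$$
Also $j(a,b)\to\infty$ as $a\to\infty$, and $j(a,b)\to0$ as $b\to\infty$.

Consequently, for $\lambda\ge0$ and $v\neq0$ there is a unique $t_\lambda(v)>0$ with $t_\lambda(v)v\in\Ne_\lambda$, and
\begin{equation}\label{J}
J_\lambda(v):=\Phi_\lambda(t_\lambda(v)v)=\max_{t>0}\Phi_\lambda(tv)=j(A(v),\lambda G(v)).
\end{equation}
We set $\hat J_\lambda=\inf_{W\setminus\{0\}}J_\lambda=\inf_{\Ne_\lambda}\Phi_\lambda$.

\begin{prop}\label{fiber}
Let $\lambda\ge0$.
\begin{description}
\item[(i)] $J_\lambda$ is $0$-homogeneous and of class $C^1$ on $W\setminus\{0\}$. It satisfies $J_\lambda(|v|)=J_\lambda(v)$ and $DJ_\lambda(v)=t_\lambda(v)D\Phi_\lambda(t_\lambda(v)v)$.
\item[(ii)] On $\Ne_\lambda$, the norm $\|u\|$ is bounded away from zero and $\Phi_\lambda(u)\ge(\frac1p-\frac1q)\|u\|^p$. In particular $\hat J_\lambda>0$.
\end{description}
\end{prop}

\begin{proof}
$\mathbf{(i)}$ The map $t_\lambda$ is of class $C^1$ because $\tau$ is. The formula for $DJ_\lambda$ follows from the chain rule and $D\Phi_\lambda(t_\lambda(v)v)v=0$.

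$\mathbf{(ii)}$ For $u\in\Ne_\lambda$ we have $\|u\|^p\le C(\lambda\|u\|^q+\|u\|^{p^*})$ and
$$
\Phi_\lambda(u)=\Phi_\lambda(u)-\frac1qD\Phi_\lambda(u)u=\Big(\frac1p-\frac1q\Big)\|u\|^p+\Big(\frac1q-\frac1{p^*}\Big)\|u\|_{p^*}^{p^*}. \qedhere
$$
\end{proof}

Put $\alpha=(N-p)/(p-1)$, so that $|x|^{-\alpha}$ is $p$-harmonic away from the origin. Let $B_R$ be the centered ball with $|B_R|=|\Omega|$, let $\omega$ be the area of the unit sphere, and let $v^*=v^*(r)$ be the Schwarz symmetrization of $|v|$. For $p=2$ the next inequality is, up to the constant, the weak-norm inequality of Brezis--Lieb \cite{BL}. Remainder terms for general $p$ were studied by Egnell--Pacella--Tricarico \cite{EPT}. We give a direct proof of the form we need.

\begin{prop}\label{remainder}
For $v\in W\setminus\{0\}$ let $M(v)=\sup_{0<r<R}r^\alpha v^*(r)$. Then
$$
\|v\|^p\ge S\|v\|_{p^*}^p+(p-1)\,\omega\,\alpha^{p-1}R^{-\alpha}M(v)^p.
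$$
\end{prop}

\begin{proof}
Since $v^*$ is nonincreasing,
\begin{equation}\label{decay}
v^*(r)\le C\|v\|_{p^*}\,r^{-(N-p)/p}.
\end{equation}
As $\alpha>(N-p)/p$, the continuous function $r^\alpha v^*(r)$ tends to zero as $r\to0$. It also vanishes at $R$, so it attains its maximum $M=M(v)$ at some $r_0\in(0,R)$. Define $\tilde v$ on $\R^N$ by
$$
\tilde v=v^*\ \mbox{ for }r\le r_0,\qquad \tilde v=Mr^{-\alpha}\ \mbox{ for }r>r_0.
$$
Then $\tilde v\in D^{1,p}(\R^N)$ and $\tilde v\ge v^*$. Using $(\alpha+1)(p-1)=N-1$, we compute
$$
\int_{|x|>r_0}|\nabla\tilde v|^p=\omega\alpha^{p-1}M^pr_0^{-\alpha}.
$$
On the other hand, H\"older's inequality gives
$$
Mr_0^{-\alpha}\le\int_{r_0}^R|(v^*)'|\,dr\le\Big(\int_{r_0}^R|(v^*)'|^pr^{N-1}dr\Big)^{\frac1p}\Big(\frac{r_0^{-\alpha}-R^{-\alpha}}{\alpha}\Big)^{\frac{p-1}{p}}.
$$
Since $(1-s)^{1-p}\ge1+(p-1)s$ for $0\le s<1$, it follows that
\begin{align*}
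\int_{r_0<|x|<R}|\nabla v^*|^p&\ge\omega\alpha^{p-1}M^pr_0^{-\alpha}\big(1-(r_0/R)^\alpha\big)^{1-p}\\
&\ge\int_{|x|>r_0}|\nabla\tilde v|^p+(p-1)\omega\alpha^{p-1}R^{-\alpha}M^p.
\end{align*}
To conclude, use the P\'olya--Szeg\H{o} inequality $\|v\|^p\ge\int|\nabla v^*|^p$ and the Sobolev inequality $\int_{\R^N}|\nabla\tilde v|^p\ge S\|\tilde v\|_{L^{p^*}(\R^N)}^p\ge S\|v\|_{p^*}^p$.
\end{proof}

The upper bound on $q$ in \eqref{range} enters through the following consequence.

\begin{cor}\label{theta}
There are $\theta\in(0,1)$ and $\kappa>0$ such that
$$
A(v)\ge S+\kappa\,G(v)^\theta\qquad\mbox{for all }v\in W\setminus\{0\}.
$$
\end{cor}

\begin{proof}
By \eqref{range} we can pick $\sigma\in(p,q)$ with $q+\sigma/(p-1)<p^*$. Normalize $\|v\|_{p^*}=1$. Combining $v^*\le M(v)r^{-\alpha}$ with \eqref{decay}, we get
$$
(v^*)^q\le CM(v)^\sigma r^{-m},\qquad m=\alpha\sigma+(q-\sigma)\frac{N-p}{p}=\frac{N-p}{p}\Big(q+\frac{\sigma}{p-1}\Big)<N.
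$$
Integration over $B_R$ and Proposition \ref{remainder} yield
$$
G(v)\le CM(v)^\sigma\le C(A(v)-S)^{\sigma/p}.
$$
Take $\theta=p/\sigma$.
\end{proof}

Given $\Lambda>0$, we call $(\delta,\eta)$ a \emph{barrier for $\Lambda$} if $\delta>0$, $0<\eta<c_\infty$ and, for all $\lambda\in[0,\Lambda]$,
\begin{equation}\label{barrier}
J_\lambda(v)>c_\infty\ \mbox{ if }G(v)\le\delta,\qquad J_\lambda(v)\ge c_\infty+\eta\ \mbox{ if }G(v)=\delta.
\end{equation}

\begin{prop}\label{bar}
Every $\Lambda>0$ has a barrier.
\end{prop}

\begin{proof}
For $0\le\lambda\le\Lambda$, formula \eqref{J} and Corollary \ref{theta} give $J_\lambda(v)\ge k(G(v))$, where $k(g)=j(S+\kappa g^\theta,\Lambda g)$. Since $j$ is of class $C^1$ and $\theta<1$,
$$
k(g)=c_\infty+\kappa\,\partial_aj(S,0)\,g^\theta+o(g^\theta)\qquad\mbox{as }g\downarrow0.
$$
Choose $\delta$ so small that $c_\infty<k<2c_\infty$ on $(0,\delta]$, and set $\eta=k(\delta)-c_\infty$.
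\end{proof}

\begin{prop}\label{extre}
The extremal value has the following properties.
\begin{description}
\item[(i)] For $v\ne0$, $\lambda(v)$ is the unique $\lambda>0$ with $J_\lambda(v)=c_\infty$.
\item[(ii)] $0<\lambda^*<\infty$.
\item[(iii)] If $\lambda>\lambda^*$, then $\hat J_\lambda<c_\infty$. If $0\le\lambda\le\lambda^*$, then $\hat J_\lambda=c_\infty$. If $0\le\lambda<\lambda^*$, then $J_\lambda(v)>c_\infty$ for every $v\neq0$.
\end{description}
\end{prop}

\begin{proof}
$\mathbf{(i)}$ The function $\lambda\mapsto J_\lambda(v)$ is continuous, strictly decreasing and tends to zero. Also $J_0(v)>c_\infty$, because $A(v)>S$. By \eqref{extremal} and \eqref{J}, $J_\lambda(v)\le c_\infty$ holds if and only if $\lambda\ge\lambda(v)$.

$\mathbf{(ii)}$ Finiteness follows from $\mathbf{(i)}$. Let $(\delta,\eta)$ be a barrier for $1$. If $\lambda(v)\le1$, then $G(v)>\delta$ by $\mathbf{(i)}$ and \eqref{barrier}. Hence
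$$
c_\infty=J_{\lambda(v)}(v)\ge j\big(S+\kappa\delta^\theta,\lambda(v)G_0\big).
$$
Since $j(S+\kappa\delta^\theta,0)>c_\infty$, this bounds $\lambda(v)$ away from zero.

$\mathbf{(iii)}$ The infimum of $A$ is $S$ on every domain, so $\hat J_\lambda\le\hat J_0=c_\infty$. The remaining assertions follow from $\mathbf{(i)}$ and the strict monotonicity in $\lambda$.
\end{proof}

We now turn to compactness, for which we quote two known facts.

\begin{description}
\item[(R)] A nonnegative nonzero solution of \eqref{P} or \eqref{sub} is bounded, belongs to $C^1(\overline\Omega)$ and is positive in $\Omega$ (Guedda--V\'eron \cite{GV}, Lieberman \cite{Li}, V\'azquez \cite{Va}).
\item[(Q)] If $u_n\rightharpoonup0$ in $W$, $\|u_n^-\|_{p^*}\to0$, $D\Phi_0(u_n)\to0$ and $\Phi_0(u_n)\to d$, then $d$ is an integer multiple of $c_\infty$.
\end{description}

Fact (Q) combines two results. By the global compactness theorem (Struwe \cite{St} for $p=2$, Mercuri--Willem \cite{MW} for $1<p<N$), $d$ is a finite sum of energies $\frac1N\int|\nabla U_i|^p$ of positive solutions $U_i\in D^{1,p}(\R^N)$ of $-\Delta_pU=U^{p^*-1}$ in $\R^N$. By the classification of these solutions \cite{CGS,DMMS,Ve,Sc}, each $U_i$ is an Aubin--Talenti function and has energy $c_\infty$.

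Let $P=\{v\in W:\ v\ge0,\ \|v\|=1\}$. For $J\in C^1(W\setminus\{0\})$, we call $(v_n)$ an \emph{admissible sequence for $J$ at level $d$} if
\begin{equation}\label{adm}
\operatorname{dist}(v_n,P)\to0,\qquad J(v_n)\to d,\qquad DJ(v_n)\to0.
\end{equation}

\begin{prop}\label{compact}
Let $\lambda>0$ and let $(v_n)$ be an admissible sequence for $J_\lambda$ at a level $d<\hat J_\lambda+c_\infty$. Suppose that $d\ne c_\infty$ or that $\liminf G(v_n)>0$. Then a subsequence of $u_n=t_\lambda(v_n)v_n$ converges in $W$ to a positive solution $u$ of \eqref{P} with $\Phi_\lambda(u)=d$.
\end{prop}

\begin{proof}
By Proposition \ref{fiber}, $\|u_n\|$ and $t_\lambda(v_n)$ stay between two positive constants. Hence $D\Phi_\lambda(u_n)\to0$ and $\|u_n^-\|_{p^*}\to0$. Along a subsequence, $u_n\rightharpoonup u\ge0$ in $W$, and $u_n\to u$ in $L^q(\Omega)$ and almost everywhere.

Suppose that $u=0$. Then $\|u_n\|_q\to0$, while $\|u_n\|_{p^*}^{p^*}=\|u_n\|^p-o(1)$ stays away from zero. Thus $G(v_n)\to0$. Moreover $D\Phi_0(u_n)\to0$ and $\Phi_0(u_n)\to d$. Since $0<d<2c_\infty$, fact (Q) forces $d=c_\infty$. Both alternatives in the hypothesis fail, so $u\ne0$.

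Next we use the truncation argument of Boccardo--Murat \cite{BM}. Let $T(s)=\max\{-1,\min\{s,1\}\}$. The functions $T(u_n-u)$ tend to zero weakly in $W$ and strongly in $L^{p^*}(\Omega)$. Testing $D\Phi_\lambda(u_n)$ with them gives
$$
\int_{\{|u_n-u|<1\}}\big(|\nabla u_n|^{p-2}\nabla u_n-|\nabla u|^{p-2}\nabla u\big)\cdot\nabla(u_n-u)\to0.
$$
The integrand is nonnegative and $\xi\mapsto|\xi|^{p-2}\xi$ is strictly monotone, so $\nabla u_n\to\nabla u$ almost everywhere along a subsequence. Therefore $D\Phi_\lambda(u)=0$. In particular $u\in\Ne_\lambda$ and $\Phi_\lambda(u)\ge\hat J_\lambda$.

Apply the Brezis--Lieb lemma \cite{BL0} to $\nabla u_n$ and to $u_n$, and use $u_n,u\in\Ne_\lambda$. Along a subsequence we obtain
$$
\|u_n-u\|^p\to\beta,\qquad\|u_n-u\|_{p^*}^{p^*}\to\beta,\qquad d=\Phi_\lambda(u)+\beta/N
$$
for some $\beta\ge0$. If $\beta>0$, the Sobolev inequality gives $\beta\ge S^{N/p}$. Then $d\ge\hat J_\lambda+c_\infty$, contrary to the hypothesis. Hence $u_n\to u$ in $W$, and $u>0$ by (R).
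\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of solutions in $[\lambda^*,\infty)$}

The goal of this section is the following lemma.

\begin{lem}\label{sol1}
For each $\lambda\ge\lambda^*$, problem \eqref{P} has positive solutions $u_\lambda,w_\lambda$ with
$$
\Phi_\lambda(u_\lambda)=\hat J_\lambda\le c_\infty<\Phi_\lambda(w_\lambda)<\hat J_\lambda+c_\infty.
$$
\end{lem}

We postpone the proof until both variational constructions are available. They are stated so as to apply also for $\lambda<\lambda^*$. The first is a minimization away from the concentrating functions. For $\delta>0$ put
\begin{equation}\label{Jdelta}
\hat J_{\lambda,\delta}=\inf\{J_\lambda(v):\ v\in W\setminus\{0\},\ G(v)\ge\delta\}.
\end{equation}

\begin{prop}\label{min}
Let $(\delta,\eta)$ be a barrier for $\Lambda$, let $0<\lambda\le\Lambda$, and assume that $\hat J_{\lambda,\delta}<c_\infty+\eta$. Then \eqref{P} has a positive solution $u$ with $G(u)>\delta$ and $\Phi_\lambda(u)=\hat J_{\lambda,\delta}$. It is a local minimizer of $\Phi_\lambda$ over $\Ne_\lambda$.
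\end{prop}

\begin{proof}
By \eqref{barrier} and Proposition \ref{abstract}(i), there is an admissible sequence $(v_n)$ for $J_\lambda$ at level $\hat J_{\lambda,\delta}$ with $G(v_n)\ge\delta$. By \eqref{barrier} again, $\hat J_\lambda\ge\min\{\hat J_{\lambda,\delta},c_\infty\}$. Since $\hat J_{\lambda,\delta}<2c_\infty$, it follows that $\hat J_{\lambda,\delta}<\hat J_\lambda+c_\infty$.

Proposition \ref{compact} now gives a positive solution $u$ with $G(u)\ge\delta$ and $\Phi_\lambda(u)=\hat J_{\lambda,\delta}$. The equality $G(u)=\delta$ is excluded by \eqref{barrier}. Thus $u$ minimizes $\Phi_\lambda$ over the relatively open set $\Ne_\lambda\cap\{G>\delta\}$.
\end{proof}

\begin{cor}\label{ground}
Let $(\delta,\eta)$ be a barrier for some $\Lambda>\lambda^*$, and let $\lambda^*\le\lambda\le\Lambda$. Then \eqref{P} has a positive solution $u_\lambda$ with $\Phi_\lambda(u_\lambda)=\hat J_\lambda$ and $G(u_\lambda)>\delta$.
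\end{cor}

\begin{proof}
Choose $v_n$ with $\lambda(v_n)\le\Lambda$ and $\lambda(v_n)\to\lambda^*$. Since $J_{\lambda(v_n)}(v_n)=c_\infty$, we have $G(v_n)>\delta$ and $j(A(v_n),\Lambda G_0)\le c_\infty$. In particular $A(v_n)$ is bounded. The uniform continuity of $j$ on compact sets then gives $J_{\lambda^*}(v_n)\to c_\infty$. Hence
$$
\hat J_{\lambda,\delta}\le\hat J_{\lambda^*,\delta}\le c_\infty.
$$
Since $J_\lambda>c_\infty$ on $\{G\le\delta\}$, we conclude that $\hat J_{\lambda,\delta}=\hat J_\lambda$. Apply Proposition \ref{min}.
\end{proof}

The second construction is a mountain pass across the barrier. Let $(\delta,\eta)$ be a barrier for $\Lambda$ and let $0<\lambda\le\Lambda$. Two nonnegative functions $v_0,v_1\in W\setminus\{0\}$ form a \emph{crossing pair at $\lambda$} if
\begin{gather}
G(v_1)<\delta<G(v_0),\qquad\max\{J_\lambda(v_0),J_\lambda(v_1)\}<c_\infty+\eta,\label{pair1}\\
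\max_{0\le s\le1}J_\lambda\big((1-s)v_0+sv_1\big)<\hat J_\lambda+c_\infty.\label{pair2}
\end{gather}

\begin{prop}\label{mp}
If there is a crossing pair at $\lambda$, then \eqref{P} has a positive solution $w$ with
$$
c_\infty+\eta\le\Phi_\lambda(w)<\hat J_\lambda+c_\infty.
$$
\end{prop}

\begin{proof}
By \eqref{barrier} and Proposition \ref{abstract}(ii), there is an admissible sequence for $J_\lambda$ at a level $d$ with $c_\infty+\eta\le d<\hat J_\lambda+c_\infty$. Since $d\neq c_\infty$, Proposition \ref{compact} applies.
\end{proof}

To produce a crossing pair, we flatten a solution on a ball of radius $\rho$ and place a truncated bubble in that ball. The gradients then do not interact, which avoids any expansion of $|\nabla u+\nabla V|^p$. With a suitable scale for the bubble, the two modifications cost $O(\rho^N)$, while the critical term gains a multiple of $\rho^{N-1}$.

\begin{prop}\label{test}
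Let $\lambda>0$ and let $u$ be a positive solution of \eqref{P}. For all small $\rho>0$ there are nonnegative $\bar u_\rho,V_\rho\in W\setminus\{0\}$ with the following properties.
\begin{description}
\item[(i)] As $\rho\downarrow0$, we have $\bar u_\rho\to u$ in $W$, $G(V_\rho)\to0$ and $\limsup J_\lambda(V_\rho)\le c_\infty$.
\item[(ii)] $\displaystyle\sup_{s,t\ge0}\Phi_\lambda(s\bar u_\rho+tV_\rho)<\Phi_\lambda(u)+c_\infty$.
\end{description}
\end{prop}

\begin{proof}
We may assume that $0\in\Omega$ and $\overline B_{2\rho}\subset\Omega$. In this proof the constants may depend on $u$ and $\lambda$, but not on $\rho$, $s$ or $t$.

\smallskip
{\bf Step 1: the bubble.} Let $U(x)=c_0(1+|x|^{p/(p-1)})^{-(N-p)/p}$ be the Aubin--Talenti function \cite{Tal}, with $c_0$ chosen so that
$$
\int_{\R^N}|\nabla U|^p=\int_{\R^N}U^{p^*}=S^{N/p}.
$$
We have $U\le c_0|x|^{-\alpha}$. Also $U^{p^*-1}$ is integrable, because $\alpha(p^*-1)=N+\frac p{p-1}$. Put
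$$
L=\rho^{-N/\alpha},\qquad\ell=\rho/L,
$$
and let $U_L$ be the value of $U$ on $\{|x|=L\}$. Then $U_L\le c_0\rho^N$ and $\ell^{(N-p)/p}=\rho^{N-1}$. Define
$$
V_\rho(x)=\ell^{-(N-p)/p}\big(U(x/\ell)-U_L\big)^+,
$$
which is supported in $\overline B_\rho$. By convexity, $((U-U_L)^+)^{p^*}\ge U^{p^*}-p^*U_LU^{p^*-1}$. A change of variables therefore gives
\begin{equation}\label{bubble}
\|V_\rho\|^p\le S^{N/p},\qquad\|V_\rho\|_{p^*}^{p^*}\ge S^{N/p}-C\rho^N,\qquad\int V_\rho^{p^*-1}\ge c\rho^{N-1}.
\end{equation}
For the last estimate, note that the integral equals $\ell^{(N-p)/p}\int_{\R^N}((U-U_L)^+)^{p^*-1}$.

It follows that $A(V_\rho)\to S$, so $J_\lambda(V_\rho)\le J_0(V_\rho)\to c_\infty$. By H\"older's inequality, $G(V_\rho)\le|B_\rho|^{1-q/p^*}\to0$.

\smallskip
{\bf Step 2: the flattened solution.} Take a cutoff function $0\le\chi\le1$ with $\chi=1$ on $B_\rho$, $\chi=0$ outside $B_{2\rho}$ and $|\nabla\chi|\le C/\rho$. Set
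$$
\bar u_\rho=(1-\chi)u+\chi\,u(0).
$$
By (R), $|u-u(0)|\le C\rho$ on $B_{2\rho}$, so $\bar u_\rho$ and $\nabla\bar u_\rho$ are uniformly bounded. Moreover $\bar u_\rho=u$ outside $B_{2\rho}$. Hence $\bar u_\rho\to u$ in $W$, which completes the proof of $\mathbf{(i)}$. For the same reasons,
\begin{equation}\label{flat}
\Phi_\lambda(s\bar u_\rho)\le\Phi_\lambda(su)+C\rho^N(1+s^{p^*})\qquad\mbox{for all }s\ge0.
\end{equation}

\smallskip
{\bf Step 3: the interaction.} On $B_\rho$ the function $\bar u_\rho$ equals the constant $u(0)>0$. Thus
$$
\|s\bar u_\rho+tV_\rho\|^p=\|s\bar u_\rho\|^p+\|tV_\rho\|^p.
$$
By \eqref{range}, $p^*>p^2/(p-1)\ge4$. So for $a,b\ge0$,
$$
(a+b)^{p^*}\ge(a+b)(a^{p^*-1}+b^{p^*-1})\ge a^{p^*}+b^{p^*}+ab^{p^*-1}.
$$
Using also $(a+b)^q\ge a^q$, we obtain
$$
\Phi_\lambda(s\bar u_\rho+tV_\rho)\le\Phi_\lambda(s\bar u_\rho)+\Phi_0(tV_\rho)-\frac{u(0)}{p^*}\,s\,t^{p^*-1}\int V_\rho^{p^*-1}.
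$$
Inserting \eqref{bubble} and \eqref{flat} gives
\begin{equation}\label{key}
\Phi_\lambda(s\bar u_\rho+tV_\rho)\le h(s,t)+C\rho^N(1+s^{p^*}+t^{p^*})-c\rho^{N-1}s\,t^{p^*-1},
\end{equation}
where
$$
h(s,t)=\Phi_\lambda(su)+S^{N/p}\Big(\frac{t^p}{p}-\frac{t^{p^*}}{p^*}\Big).
$$
Since $u\in\Ne_\lambda$, the function $h$ attains its maximum $\Phi_\lambda(u)+c_\infty$ on $[0,\infty)^2$ only at $(1,1)$.

Now $h(s,t)\le C-c(s^{p^*}+t^{p^*})$. So there is $T>1$ such that, for all small $\rho$, the right side of \eqref{key} is negative outside $[0,T]^2$. Inside this square there are two cases.
\begin{itemize}
\item If $\min\{s,t\}\le1/2$, the right side is at most $\max h-c+C\rho^N$.
\item If $\min\{s,t\}>1/2$, it is at most $\max h+C\rho^N-c\rho^{N-1}$.
\end{itemize}
Both bounds are smaller than $\max h$ for small $\rho$. This proves $\mathbf{(ii)}$.
\end{proof}

\begin{cor}\label{pair}
Let $(\delta,\eta)$ be a barrier for some $\Lambda>\lambda^*$. There is a crossing pair at every $\lambda\in[\lambda^*,\Lambda]$.
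\end{cor}

\begin{proof}
Apply Proposition \ref{test} to the solution $u_\lambda$ of Corollary \ref{ground}, and take $v_0=\bar u_\rho$ and $v_1=V_\rho$. Since $G(u_\lambda)>\delta$ and $J_\lambda(u_\lambda)=\hat J_\lambda\le c_\infty$, part (i) of that proposition gives \eqref{pair1} for small $\rho$. Part (ii) and \eqref{J} give \eqref{pair2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sol1}]
Given $\lambda\ge\lambda^*$, take a barrier for $\Lambda=\lambda+1$. Corollary \ref{ground} provides $u_\lambda$. Corollary \ref{pair} and Proposition \ref{mp} provide $w_\lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of solutions for $\lambda<\lambda^*$}

Below $\lambda^*$ the infimum $\hat J_\lambda$ is not attained. However, the barrier is still there, and both solutions survive for some time.

\begin{lem}\label{sol2}
There is $\varepsilon\in(0,\lambda^*)$ such that, for each $\lambda\in(\lambda^*-\varepsilon,\lambda^*)$, problem \eqref{P} has positive solutions $u_\lambda,w_\lambda$ with
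$$
c_\infty<\Phi_\lambda(u_\lambda)<\Phi_\lambda(w_\lambda)<2c_\infty.
$$
The solution $u_\lambda$ is a local minimizer of $\Phi_\lambda$ over $\Ne_\lambda$.
\end{lem}

Fix a barrier $(\delta,\eta)$ for $\lambda^*+1$. By Corollary \ref{pair}, we can also fix a crossing pair $v_0,v_1$ at $\lambda^*$.

\begin{prop}\label{persist}
There is $\varepsilon\in(0,\lambda^*)$ such that, for every $\lambda\in(\lambda^*-\varepsilon,\lambda^*)$:
\begin{description}
\item[(i)] $v_0,v_1$ is a crossing pair at $\lambda$;
\item[(ii)] $\hat J_{\lambda,\delta}<c_\infty+\eta$.
\end{description}
\end{prop}

\begin{proof}
$\mathbf{(i)}$ The segment joining $v_0$ to $v_1$ is a compact subset of $W\setminus\{0\}$. On it, $J_\lambda\to J_{\lambda^*}$ uniformly as $\lambda\to\lambda^*$, by \eqref{J}. By Proposition \ref{extre}, the right side of \eqref{pair2} equals $2c_\infty$ for all $\lambda\le\lambda^*$. Hence the strict inequalities \eqref{pair1} and \eqref{pair2} remain true for $\lambda<\lambda^*$ close to $\lambda^*$.

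$\mathbf{(ii)}$ Since $G(v_0)>\delta$, we have $\hat J_{\lambda,\delta}\le J_\lambda(v_0)<c_\infty+\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sol2}]
Let $\lambda\in(\lambda^*-\varepsilon,\lambda^*)$. Propositions \ref{persist}(ii) and \ref{min} give a positive solution $u_\lambda$, which is a local minimizer over $\Ne_\lambda$ and satisfies $\Phi_\lambda(u_\lambda)<c_\infty+\eta$. By Proposition \ref{extre}(iii), $\Phi_\lambda(u_\lambda)>c_\infty$. Propositions \ref{persist}(i) and \ref{mp} give a positive solution $w_\lambda$ with $c_\infty+\eta\le\Phi_\lambda(w_\lambda)<2c_\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Behavior of the solutions near $\lambda=\infty$}

Let $\Psi(z)=\frac1p\|z\|^p-\frac1q\|z\|_q^q$ be the energy of \eqref{LE}, and set
$$
\hat\Psi=\inf_{v\in W\setminus\{0\}}\max_{t>0}\Psi(tv).
$$
Every nonzero solution $z$ of \eqref{LE} maximizes $\Psi$ on its ray, so $\Psi(z)\ge\hat\Psi$.

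\begin{lem}\label{infty}
Let $\lambda_n\to\infty$, and let $u_{\lambda_n},w_{\lambda_n}$ be given by Lemma \ref{sol1}. Then $\Phi_{\lambda_n}(w_{\lambda_n})\to c_\infty$. Moreover, a subsequence of $\lambda_n^{1/(q-p)}u_{\lambda_n}$ converges in $W$ to a positive solution $z$ of \eqref{LE} with $\Psi(z)=\hat\Psi$.
\end{lem}

Both assertions rest on a rescaling.

\begin{prop}\label{scale}
Let $\lambda>0$, $z=\lambda^{1/(q-p)}u$ and $\mu=\lambda^{-(p^*-p)/(q-p)}$. Then
$$
\lambda^{p/(q-p)}\Phi_\lambda(u)=\Psi(z)-\frac{\mu}{p^*}\|z\|_{p^*}^{p^*}.
$$
In particular, $\hat J_\lambda\le\lambda^{-p/(q-p)}\hat\Psi$.
\end{prop}

\begin{proof}
The identity follows by substitution. For the inequality, drop the last term, maximize along rays and take the infimum.
\end{proof}

\begin{proof}[Proof of Lemma \ref{infty}]
By Lemma \ref{sol1} and Proposition \ref{scale},
$$
c_\infty<\Phi_\lambda(w_\lambda)<c_\infty+\lambda^{-p/(q-p)}\hat\Psi,
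$$
which proves the first assertion.

The functions $z_n=\lambda_n^{1/(q-p)}u_{\lambda_n}$ satisfy
\begin{equation}\label{zn}
-\Delta_pz_n=z_n^{q-1}+\mu_nz_n^{p^*-1},\qquad\mu_n\to0.
\end{equation}
Propositions \ref{fiber}(ii) and \ref{scale} give $(\frac1p-\frac1q)\|z_n\|^p\le\hat\Psi$. Testing \eqref{zn} with $z_n$ gives $\|z_n\|\ge c$. Along a subsequence, $z_n\rightharpoonup z$ in $W$ and $z_n\to z$ in $L^q(\Omega)$. The right side of \eqref{zn} then converges to $z^{q-1}$ in the dual of $W$. By the $(S_+)$ property of the $p$-Laplacian, $z_n\to z$ in $W$.

Thus $z$ is a nonzero nonnegative solution of \eqref{LE}, and it is positive by the strong maximum principle \cite{Va}. Finally, $\Psi(z)=\lim\lambda_n^{p/(q-p)}\hat J_{\lambda_n}\le\hat\Psi$, so $\Psi(z)=\hat\Psi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems \ref{THM} and \ref{THM2}}

\begin{proof}[Proof of Theorem \ref{THM}]
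Proposition \ref{extre} shows that $0<\lambda^*<\infty$, and that there is no global minimizer for $\lambda<\lambda^*$. The two solutions, together with the rest of $\mathbf{(i)}$ and with $\mathbf{(ii)}$, come from Lemma \ref{sol1} when $\lambda\ge\lambda^*$ and from Lemma \ref{sol2} when $\lambda^*-\varepsilon<\lambda<\lambda^*$. Item $\mathbf{(iii)}$ is Lemma \ref{infty}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM2}]
Fix $\lambda>\lambda^*-\varepsilon$. By Corollary \ref{pair} or Proposition \ref{persist}, there are a barrier $(\delta,\eta)$ for some $\Lambda>\lambda$ and a crossing pair $v_0,v_1$ at $\lambda$. For $q<\gamma<p^*$ define
$$
\Phi_{\lambda,\gamma}(u)=\frac1p\|u\|^p-\frac\lambda q\|u\|_q^q-\frac1\gamma\|u\|_\gamma^\gamma,\qquad J_{\lambda,\gamma}(v)=\max_{t>0}\Phi_{\lambda,\gamma}(tv).
$$
Proposition \ref{fiber} holds for these functionals, with the same proof. Let $(v_n)$ be an admissible sequence for $J_{\lambda,\gamma}$ at any level. Its projection onto the Nehari manifold of $\Phi_{\lambda,\gamma}$ is a bounded Palais--Smale sequence which stays away from zero. By the compactness of the subcritical embeddings, the $(S_+)$ property and (R), a subsequence of the projection converges in $W$ to a positive solution of \eqref{sub}.

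For $s\ge0$ we have $s^\gamma/\gamma\le s^{p^*}/p^*+1/\gamma-1/p^*$. Together with \eqref{barrier}, this gives
$$
\inf_{G(v)=\delta}J_{\lambda,\gamma}(v)\ge c_\infty+\eta-\Big(\frac1\gamma-\frac1{p^*}\Big)|\Omega|.
$$
For fixed $v$, the maximum point of $t\mapsto\Phi_{\lambda,\gamma}(tv)$ is bounded independently of $\gamma$, and $\|v\|_\gamma^\gamma\to\|v\|_{p^*}^{p^*}$ as $\gamma\uparrow p^*$. Hence $J_{\lambda,\gamma}(v_i)\to J_\lambda(v_i)$ for $i=0,1$. By \eqref{pair1}, for $\gamma$ close to $p^*$,
$$
\max\{J_{\lambda,\gamma}(v_0),J_{\lambda,\gamma}(v_1)\}<\inf_{G(v)=\delta}J_{\lambda,\gamma}(v)=:b.
$$

Proposition \ref{abstract}(i), applied on each side of $\{G=\delta\}$, now gives two positive solutions with energy less than $b$. One has $G>\delta$ and the other has $G<\delta$. Proposition \ref{abstract}(ii) gives a third positive solution, with energy at least $b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
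\appendix
\section{}

\begin{prop}\label{abstract}
Let $J\in C^1(W\setminus\{0\})$ be $0$-homogeneous and bounded below, with $J(|v|)=J(v)$. Let $\delta>0$ and $b=\inf\{J(v):\ G(v)=\delta\}$.
\begin{description}
\item[(i)] Let $Y$ be one of the sets $\{G\ge\delta\}$, $\{G\le\delta\}$. If $\inf_YJ<b$, then $Y$ contains an admissible sequence for $J$ at level $\inf_YJ$.
\item[(ii)] Let $v_0,v_1\ge0$ satisfy $G(v_1)<\delta<G(v_0)$ and $\max\{J(v_0),J(v_1)\}<b$. Then there is an admissible sequence for $J$ at a level $d$ with
$$
b\le d\le\max_{0\le s\le1}J\big((1-s)v_0+sv_1\big).
$$
\end{description}
\end{prop}

\begin{proof}
$\mathbf{(i)}$ Both $J$ and $G$ are unchanged by $v\mapsto|v|/\|v\|$. So there are $y_n\in P\cap Y$ with $J(y_n)\le\inf_YJ+n^{-2}$. Apply Ekeland's principle on the closed set $Y'=Y\cap\{\|v\|\ge1/2\}$. It gives $v_n\in Y'$ with $\|v_n-y_n\|\le1/n$, $J(v_n)\le J(y_n)$ and
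$$
J(v)\ge J(v_n)-\frac1n\|v-v_n\|\qquad\mbox{for all }v\in Y'.
$$
For large $n$ we have $J(v_n)<b$, so $G(v_n)\neq\delta$ and $v_n$ is an interior point of $Y'$. Hence $\|DJ(v_n)\|\le1/n$.

$\mathbf{(ii)}$ By homogeneity we may normalize $v_0,v_1\in P$. Let $d$ be the infimum of $\max J$ over the continuous paths in $W\setminus\{0\}$ from $v_0$ to $v_1$. Every such path meets $\{G=\delta\}$, so $d$ satisfies the stated bounds. The map $v\mapsto|v|/\|v\|$ is continuous on $W\setminus\{0\}$, so for each $n$ there is such a path $\Gamma_n$ in $P$ on which $J\le d+n^{-2}$.

Suppose that there is no admissible sequence at level $d$. Then, for some $n\ge4$ as large as we wish,
$$
\|DJ(v)\|\ge8/n\quad\mbox{whenever}\quad|J(v)-d|\le2n^{-2}\ \mbox{ and }\ \operatorname{dist}(v,P)\le2/n.
$$
Multiplying $J$ by a cutoff function of $\|v\|$, we obtain a $C^1$ functional on $W$ that equals $J$ on $\{\|v\|\ge1/4\}$. The quantitative deformation lemma \cite[Lemma 2.3]{Wi} then gives a continuous map of $W$ into itself with three properties: it moves points by at most $1/n$, it fixes the points where this functional is less than $d-2n^{-2}$, and it sends $P\cap\{J\le d+n^{-2}\}$ into $\{J\le d-n^{-2}\}$. For large $n$ it fixes $v_0$ and $v_1$. The image of $\Gamma_n$ is therefore a path in $W\setminus\{0\}$ from $v_0$ to $v_1$ on which $J<d$. This contradicts the definition of $d$.
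\end{proof}

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|l||c|l|}
\hline
$\Phi_\lambda$, $\Ne_\lambda$, $S$, $c_\infty$ & Section 1 & barrier $(\delta,\eta)$ & \eqref{barrier}\\
\hline
$\lambda(v)$, $\lambda^*$ & \eqref{extremal} & $P$, admissible sequence & \eqref{adm}\\
\hline
$A$, $G$, $G_0$ & \eqref{AG} & $\hat J_{\lambda,\delta}$ & \eqref{Jdelta}\\
\hline
$j$ & \eqref{j} & crossing pair & \eqref{pair1}, \eqref{pair2}\\
\hline
$t_\lambda$, $J_\lambda$, $\hat J_\lambda$ & \eqref{J} & $\Psi$, $\hat\Psi$ & Section 5\\
\hline
\end{tabular}
\end{center}
\caption{Notation}
\end{table}

\end{document}
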